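\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{\bf Decay estimates for nonlocal semilinear equations\\ without commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Cappiello, Gramchev and Rodino on the algebraic decay of solutions of $p(D)u=f+F(u)$, where $p$ is an elliptic sum of homogeneous symbols. We measure $\partial^\alpha u$ against the weight $\jp{x}^{\min(t,\,r+|\alpha|)}$. The operator $p(D)^{-1}$ preserves the parameter $t$ and the nonlinearity increases it, so one iteration gives the sharp decay of all derivatives together. No commutators and no induction on the order of differentiation are needed. The model case is the solitary wave of the Benjamin--Ono equation.
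\end{abstract}

\section{Introduction}

This note concerns the behaviour at infinity of solutions of
\begin{equation}\label{eq}
p(D)u=f+F(u)\quad\text{in }\R^n,\qquad F(u)=\sum_{j=2}^N F_ju^j,\quad F_j\in\C,
\end{equation}
where $p(D)u=\F^{-1}(p\,\hat u)$ and $\hat u(\xi)=\int e^{-ix\xi}u(x)\,dx$. For $f=0$ such equations describe the profiles of solitary waves. Bona and Li \cite{BL} studied the decay of these profiles by writing the equation in convolution form. Analytic symbols lead to exponential decay, whereas a singularity of $p$ at $\xi=0$ leads in general to algebraic decay. The latter occurs for the Benjamin--Ono equation \cite{Be} and for its two-dimensional version, treated by Mari\c{s} \cite{Ma}.

Cappiello, Gramchev and Rodino \cite{CGR} found the rate of decay, in weighted Sobolev norms, for a general class of singular symbols. They use commutator identities, estimates for singular multipliers and for their commutators with fractional weights, and separate arguments for the integer and fractional parts of the weight.

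The simplest earlier proof we know is that of Cappiello and Nicola \cite{CN}, which gives sharp pointwise bounds when $f=0$; see \cite{CN2} for a further extension. They first bound $p(D)^{-1}$ on weighted $L^\infty$ spaces, by a Neumann series in a Banach algebra together with kernel estimates for symbols of negative order, and deduce the decay of $u$. They then treat $\partial^\alpha u$ by induction on $|\alpha|$. Each step involves the commutators $[p(D),x^\beta]$ at low and at high frequencies, an inverse Leibniz formula, and interpolation inequalities. Our purpose is to replace both stages by one elementary iteration.

We fix the setting. Put $\jp{x}=(1+|x|^2)^{1/2}$, let $\|\cdot\|_s$ be the norm of $H^s=H^s(\R^n)$, and let $H^\infty=\bigcap_sH^s$. The weighted space $H^{s,t}$ consists of the $u$ with $\jp{x}^tu\in H^s$; it is standard that this is equivalent to $\jp{x}^t\jp{D}^su\in L^2$, see \cite{Co}. We write $S^{\mu}$ for the space of $g\in C^\infty(\R^n)$ such that
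\[
|\partial^\alpha g(x)|\le C_\alpha\jp{x}^{\mu-|\alpha|}\qquad\text{for all }\alpha\in\N^n .
\]
Thus $S^\mu\subset H^\infty$ when $\mu<-n/2$. The symbol has the form
\begin{equation}\label{symbol}
p(\xi)=p_0+\sum_{j=1}^hp_{m_j}(\xi),\qquad 0<m_1<\dots<m_h=M,
\end{equation}
where $p_0\in\C$ and $p_{m_j}\in C^\infty(\R^n\setminus0)$ is positively homogeneous of degree $m_j$. It is elliptic: for some $c>0$,
\begin{equation}\label{ell}
|p(\xi)|\ge c\jp{\xi}^M,\qquad\xi\in\R^n .
\end{equation}
At least one $p_{m_j}$ is not a polynomial, and the least degree of such a term is the \emph{singularity index} $m$.

\begin{theorem}\label{main}
Assume \eqref{symbol} and \eqref{ell}. Let $u\in H^{s,\ve_0}$, with $s>n/2$ and $\ve_0>0$, be a solution of \eqref{eq}.
\begin{enumerate}
\item[\rm(a)] If $f\in S^{-r}$ with $n/2<r\le n+m$, then $u\in S^{-r}$.
\item[\rm(b)] Suppose that $f$ is smooth and that $g=f$ satisfies
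\begin{equation}\label{decay}
\|\jp{x}^{m+n/2-\ve}x^\beta\partial^\alpha g\|_s<\infty\qquad\text{for all }\ve>0\text{ and }|\beta|\le|\alpha|.
\end{equation}
Then $u$ is smooth, $g=u$ satisfies \eqref{decay}, and $\partial^\alpha u\in H^{s,|\alpha|+m+n/2-\ve}$ for all $\alpha\in\N^n$ and $\ve>0$.
\end{enumerate}
\end{theorem}

Part (b) is Theorem 1.1 of \cite{CGR} (we follow the arXiv version), where it is also assumed that $M\ge1$ and $[m]>n/2$. For $f=0$, the pointwise bounds and the removal of these restrictions are due to \cite{CN}, where more general nonlinearities are allowed. The contribution of this note is the proof.

The idea is to cap the expected exponent $r+|\alpha|$ at a level $t$ that does not depend on $\alpha$. The resulting spaces $Z_t$ satisfy
\[
F:Z_t\to Z_{t+\delta},\qquad p(D)^{-1}:Z_t\to Z_t,\qquad \bigcap_{t>0}Z_t=S^{-r},
\]
with a fixed $\delta>0$, and part (a) follows by iteration.

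The individual tools are familiar. Gaining decay from the superlinear term of a convolution equation is the mechanism of \cite{BL,Ma,CN}. The preliminary regularity and interpolation in Lemma \ref{start} follow \cite{CN}, and the frequency splitting in Lemma \ref{kernel} is the classical method for kernel bounds \cite[Chapter VI, \S4]{St}. Bounds with a common exponent for all derivatives above a given order also appear in the work of Ria\~no and Roudenko \cite{RR} on ground states of the fractional KdV equation.

Section 2 illustrates the statement. Section 3 establishes the two mapping properties, and Section 4 proves the theorem. Besides elementary distribution theory, we use only Sobolev's inequality and the fact that $H^\sigma$ is an algebra for $\sigma>n/2$.

\section{Examples}

\noindent\textbf{Benjamin--Ono equation.} Here $n=m=1$ and the profile equation is $(|D|+c)u=u^2$, with $c>0$. Benjamin's solution \cite{Be} is $u(x)=2c/(1+c^2x^2)$. Indeed $\hat u=2\pi e^{-|\xi|/c}$, and so
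\[
\widehat{u^2}=(2\pi)^{-1}\hat u*\hat u=2\pi(|\xi|+c)e^{-|\xi|/c}=(|\xi|+c)\hat u .
\]
As $|x|\to\infty$, the derivative $u^{(k)}$ is asymptotic to a nonzero multiple of $x^{-2-k}$. Hence the range of $r$ in (a) cannot be extended beyond $n+m$, and (b) fails for $\ve=0$.

\medskip
\noindent\textbf{Fractional Schr\"odinger equation.} For $(-\Delta)^\sigma u+u=u^k$, with $0<\sigma<1$ and $k\ge2$ an integer, we have $m=M=2\sigma$. Every solution as in Theorem \ref{main} therefore satisfies $|\partial^\alpha u(x)|\le C_\alpha\jp{x}^{-n-2\sigma-|\alpha|}$, in any dimension.

\section{Kernel and convolution estimates}

The constants implied by $\lesssim$ may depend on the functions and multi-indices involved, but never on $x$, $y$, $\xi$ or $R$. Fix $\chi\in C_0^\infty(\R^n)$, supported in $|y|\le1/2$ and equal to $1$ for $|y|\le1/4$. Put $\chi_R=\chi(\cdot/R)$. For every $R>0$,
\begin{equation}\label{cut}
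|\partial^\gamma(1-\chi_R)(y)|\lesssim|y|^{-|\gamma|},\qquad\text{and}\qquad 1-\chi_R(y)=0\ \text{ for }|y|\le R/4 .
\end{equation}
We first show that the kernel of $p(D)^{-1}$ is a symbol away from the origin.

\begin{lemma}\label{kernel}
The distribution $K=\F^{-1}(1/p)$ equals $K_0+K_1$, where $K_0$ is supported in $|x|\le1/2$ and $K_1\in S^{-n-m}$.
\end{lemma}

\begin{proof}
Let $q=p_0+\sum_{m_j<m}p_{m_j}$. This is a polynomial with $q(0)=p_0\ne0$, so there is $\psi\in C_0^\infty(\R^n)$ equal to $1/q$ near $0$. Set
\[
b=\frac1p-\psi=\frac1p\,(1-\psi p).
\]
Homogeneity and \eqref{ell} give $|\partial^\gamma p|\lesssim|\xi|^{-|\gamma|}|p|$, whence $|\partial^\gamma(1/p)|\lesssim|\xi|^{-|\gamma|}$ for $\xi\neq0$. The factor $1-\psi p$ equals $-\psi\sum_{m_j\ge m}p_{m_j}$ near $0$ and equals $1$ for large $\xi$. By Leibniz' rule,
\begin{equation}\label{b}
|\partial^\gamma b(\xi)|\lesssim|\xi|^{m-|\gamma|},\qquad\xi\ne0 .
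\end{equation}

Let $B=\F^{-1}b$. Fix $\alpha$, put $d=n+m+|\alpha|$, and take an integer $k>d/2$. For $R>0$ write
\[
(i\xi)^\alpha b=b_1+b_2,\qquad b_1=\chi_R\,(i\xi)^\alpha b .
\]
The function $b_2$ is smooth on $\R^n$, and \eqref{cut} and \eqref{b} give
\[
\|b_1\|_{L^1}\lesssim R^{d},\qquad\|\Delta^kb_2\|_{L^1}\lesssim\int_{|\xi|\ge R/4}|\xi|^{d-n-2k}\,d\xi\lesssim R^{d-2k}.
\]
Since $|x|^{2k}\F^{-1}b_2=\F^{-1}((-\Delta)^kb_2)$, the distribution $\partial^\alpha B$ is a continuous function on $x\ne0$, with
\[
|\partial^\alpha B(x)|\lesssim R^d+|x|^{-2k}R^{d-2k}.
\]
The choice $R=1/|x|$ yields $|\partial^\alpha B(x)|\lesssim|x|^{-n-m-|\alpha|}$. As $K-B=\F^{-1}\psi$ is a Schwartz function, we may take $K_0=\chi K$ and $K_1=(1-\chi)K$.
\end{proof}

Now fix $r$ with $0<r\le n+m$. For $t>0$, let $Z_t$ be the vector space of all $g\in C^\infty(\R^n)$ such that
\begin{equation}\label{Z}
|\partial^\alpha g(x)|\lesssim\jp{x}^{-\min(t,\,r+|\alpha|)}\qquad\text{for every }\alpha\in\N^n .
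\end{equation}
These spaces decrease as $t$ grows, and their intersection is $S^{-r}$.

\begin{lemma}\label{product}
If $0<\delta\le\min(t,r)$ and $g\in Z_t$, then $F(g)\in Z_{t+\delta}$.
\end{lemma}

\begin{proof}
For all multi-indices $\beta,\gamma$ we have
\[
\min(t,r+|\beta|)+\min(t,r+|\gamma|)\ge\min(t+\delta,\,r+|\beta|+|\gamma|).
\]
Indeed, if one minimum on the left equals $t$, the other is at least $\delta$; otherwise their sum is $2r+|\beta|+|\gamma|$. Leibniz' rule now gives $Z_t\cdot Z_t\subset Z_{t+\delta}\subset Z_t$. Hence $g^j\in Z_{t+\delta}$ for every $j\ge2$.
\end{proof}

\begin{lemma}\label{conv}
If $g\in Z_t$, then $K*g:=K_0*g+K_1*g$ belongs to $Z_t$.
\end{lemma}

\begin{proof}
All derivatives of $g$ are bounded and all derivatives of $K_1$ are integrable, so both convolutions are smooth. Fix $\alpha$ and $x$, and put
\[
R=\jp{x},\qquad\nu=\min(t,r+|\alpha|),\qquad\rho=\min(t,r).
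\]
We must bound the $\alpha$-th derivative of each convolution at $x$ by a multiple of $R^{-\nu}$. We shall use $R-|y|\le\jp{x-y}\le R+|y|$.

The distribution $K_0$ has compact support, hence some finite order $L$. The exponent in \eqref{Z} is nondecreasing in $|\alpha|$, so
\[
|\partial^\alpha(K_0*g)(x)|\lesssim\max_{|\gamma|\le L}\,\sup_{|y|\le1}|\partial^{\alpha+\gamma}g(x-y)|\lesssim R^{-\nu}.
\]

For $K_1$, we let the derivatives fall on $g$ where $y$ is small compared with $R$, and on the kernel elsewhere:
\begin{align*}
\partial^\alpha(K_1*g)(x)={}&\int(\chi_RK_1)(y)\,\partial^\alpha g(x-y)\,dy\\
&+\int\partial^\alpha\big[(1-\chi_R)K_1\big](y)\,g(x-y)\,dy .
\end{align*}
In the first integral $\jp{x-y}\ge R/2$, so that integral is $\lesssim\|K_1\|_{L^1}R^{-\nu}$. In the second, \eqref{cut} and $K_1\in S^{-n-m}$ give
\[
\big|\partial^\alpha\big[(1-\chi_R)K_1\big](y)\big|\lesssim(R+|y|)^{-n-m-|\alpha|}\le R^{-\rho-|\alpha|}\jp{x-y}^{\rho-n-m},
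\]
where the last inequality uses $\rho\le n+m$. Since $|g(x-y)|\lesssim\jp{x-y}^{-\rho}$, the second integral is
\[
\lesssim R^{-\rho-|\alpha|}\int\jp{x-y}^{-n-m}\,dy\lesssim R^{-\nu},
\]
because $m>0$ and $\nu\le\rho+|\alpha|$.
\end{proof}

\section{Proof of the main result}

The following lemma provides the starting point of the iteration.

\begin{lemma}\label{start}
Let $u$ be as in Theorem \ref{main} and let $f\in H^\infty$. Then $u\in H^\infty$, and $|\partial^\alpha u(x)|\lesssim\jp{x}^{-\ve_0/2}$ for every $\alpha$.
\end{lemma}

\begin{proof}
If $u\in H^\sigma$ with $\sigma>n/2$, then $f+F(u)\in H^\sigma$, and \eqref{eq}, \eqref{ell} give $u\in H^{\sigma+M}$. Starting from $\sigma=s$, we obtain $u\in H^\infty$.

Given $\alpha$ and $x$, put $k=|\alpha|+n$ and $v=\chi(\cdot-x)u$. Then $\|v\|_{2k}\lesssim\|u\|_{2k}$. Also $\|v\|_0\lesssim\jp{x}^{-\ve_0}$, because $\jp{\cdot}^{\ve_0}u\in L^2$. By Sobolev's inequality and the Cauchy--Schwarz inequality for $\hat v$,
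\[
|\partial^\alpha u(x)|=|\partial^\alpha v(x)|\lesssim\|v\|_k\le\|v\|_0^{1/2}\|v\|_{2k}^{1/2}\lesssim\jp{x}^{-\ve_0/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{First step: part (a).} Since $r>n/2$, we have $f\in H^\infty$. Put $\delta=\min(\ve_0/2,r)$. Lemma \ref{start} gives $u\in Z_\delta$ and $f+F(u)\in H^\infty$. As $K_0$ has compact support and $K_1\in L^1$, the convolution theorem turns \eqref{eq} into
\[
u=K*(f+F(u)).
\]
Suppose that $u\in Z_t$ for some $t\ge\delta$. Then $F(u)\in Z_{t+\delta}$ by Lemma \ref{product}, and $f\in S^{-r}\subset Z_{t+\delta}$. Lemma \ref{conv} gives $u\in Z_{t+\delta}$. Consequently $u\in\bigcap_tZ_t=S^{-r}$.

\medskip
\noindent\textbf{Second step: part (b).} It remains to pass between $L^2$ bounds and pointwise bounds. Let $\ve>0$, and choose $r$ with
\[
\max(n/2,\,n+m-\ve)<r<n+m .
\]
We have $\jp{x}^{|\alpha|}\lesssim\sum_{|\beta|\le|\alpha|}|x^\beta|$. So the hypothesis on $f$, used with $n+m-r$ in place of $\ve$, shows that $\jp{x}^{r-n/2+|\alpha|}\partial^\alpha f\in L^2$ for all $\alpha$. Let $R=\jp{x}$, and let $\Omega$ be the ball with centre $x$ and radius $R/2$, on which $\jp{y}\ge R/2$. Sobolev's inequality, rescaled to $\Omega$, gives
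\[
|\partial^\alpha f(x)|\lesssim\sum_{|\gamma|\le n}R^{|\gamma|-n/2}\|\partial^{\alpha+\gamma}f\|_{L^2(\Omega)}\lesssim R^{-r-|\alpha|}.
\]
Thus $f\in S^{-r}$, and $u\in S^{-r}$ by part (a). In particular $u$ is smooth. For $|\beta|\le|\alpha|$, the functions
\[
\jp{x}^{m+n/2-\ve}x^\beta\partial^\alpha u\qquad\text{and}\qquad\jp{x}^{|\alpha|+m+n/2-\ve}\partial^\alpha u
\]
lie in $S^{\mu}$ with $\mu=m+n/2-\ve-r<-n/2$. Hence they belong to $H^\infty\subset H^s$, which proves (b).
\end{proof}

\end{document}
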